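\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[breaklinks]{hyperref}
\def\R{\mathbb R}
\def\Cal{\mathcal}
\def\Dt{\partial_t}
\def\eb{\varepsilon}
\def\curl{\operatorname{curl}}
\def\divv{\operatorname{div}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Recovering the dynamics from the pressure alone]{Recovering the 2D Navier--Stokes dynamics from the pressure alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the 2D Navier--Stokes equations with a smooth steady force $g$ in a smooth bounded domain with no-slip walls. We prove that the pressure at a single instant, known only near a convex arc of the wall, determines the whole solution unless $\nabla p=g$ on that arc. We also prove that the pressure separates the trajectories on the attractor for every analytic force in every domain, and for every smooth force in a disk or in a domain with a non-analytic convex arc. In the remaining cases the same holds for all forces outside an explicit class of infinite codimension. As applications, we obtain a single determining functional of the pressure and an exponentially convergent data assimilation scheme based on finitely many pressure sensors.
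\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s0}

A dissipative PDE is expected to retain only finitely many degrees of freedom as time grows. This expectation has several mathematical forms of decreasing strength: inertial manifolds, global attractors of finite fractal dimension, and determining functionals, see \cite{T97,Z23} and references therein. The last one is the closest to what an observer can do. A finite system of functionals is called \emph{asymptotically determining} if two solutions converge to each other whenever the differences of the values of these functionals tend to zero. It is called \emph{separating} if two complete trajectories on the attractor coincide whenever these values coincide for all times. A separating system is asymptotically determining, see \cite{KKZ}.

The model case of the theory is the 2D Navier--Stokes problem
\begin{equation}\label{NS}
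\Dt u+(u,\nabla)u+\nabla p=\nu\Delta u+g,\quad \divv u=0,\quad u\big|_{\partial\Omega}=0.
\end{equation}
Sufficiently many Fourier modes \cite{FP67,Lad72} or nodal values \cite{FT84,JT} of the velocity are determining for it, and such systems are the basis of rigorous data assimilation \cite{AOT}. Kalantarov, Kostianko and Zelik \cite{KKZ} showed that the least possible number of determining functionals is governed by the set of equilibria. In particular, one nonlinear functional of $u$ is enough when this set is finite.

All these results observe the velocity, whereas the quantity that is easiest to measure is the pressure. Ilyin, Kalantarov, Kostianko and Zelik \cite{IKKZ} constructed a determining system for \eqref{NS} which consists of finitely many functionals of $p$ and one functional of the velocity, namely the vorticity at a point of the wall. They noted that the latter can be dropped in a polygon and conjectured that it can be dropped in smooth domains too. They asked whether a single functional of $p$ can be determining. They also asked whether $u$ can be restored from $p$ at a fixed time, which would turn \eqref{NS} into an evolution equation for the pressure. The obstacle is that the stream function solves a Monge--Amp\`ere equation of mixed type, see \cite{Lar}.

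The aim of this paper is to answer these questions for a given force, without any genericity assumption. We take $g$ smooth and independent of time. An arc of $\partial\Omega$ is called \emph{convex} if its curvature $\kappa$ is strictly positive. Every bounded smooth domain has such arcs.

Our first result (Theorem \ref{Th.snap}) concerns one instant $t_0$. For every $g$, the function $p(t_0)$ near a convex arc determines the solution everywhere and at all times, provided that $\nabla p(t_0)\ne g$ at some point of the arc. If $g$ is analytic, then $p(t_0)$ on any open set determines $u(t_0)$ up to sign.

Our second result (Theorem \ref{Th.main}) describes the pairs of trajectories on the attractor which have the same pressure. It proves the conjecture of \cite{IKKZ} in each of the following cases:
\begin{itemize}
\item[(a)] $\Omega$ is arbitrary and $g$ is real analytic in $\Omega$;
\item[(b)] $g$ is arbitrary, and the outer wall either is a circle or contains a convex arc which is not real analytic;
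\item[(c)] $\curl g\neq0$ at some convex point of the outer wall;
\item[(d)] $\Omega$ is simply connected and $g$ vanishes near the wall.
\end{itemize}
One class remains undecided. In it the convex part of the outer wall is analytic, the force is not, and the Taylor expansion of $\curl g$ at that part of the wall has the special form \eqref{exc} up to order six. Even for this class, in a simply connected domain, the pressure determines the orbit: the only ambiguity we cannot exclude is a shift of a periodic solution by half of its period.

Whenever the pressure separates trajectories, one functional of $p$ is determining as soon as the equilibria are finite in number (Corollary \ref{Cor.func}). In cases (a) and (c), if $\curl g\not\equiv0$, finitely many pressure sensors restore the flow at an exponential rate, and do so stably with respect to noise (Theorem \ref{Th.da}).

The mechanism is the curvature of the wall. If $r$ is the distance to the wall and $\omega=\curl u$, then
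\begin{equation}\label{wall}
\partial_r(\Delta p-\divv g)=-2\kappa\,\omega^2\quad\text{on }\partial\Omega.
\end{equation}
Thus the pressure already contains the wall vorticity, up to sign. Moreover, near a convex arc the comparison of two solutions of the Monge--Amp\`ere equation leads to a wave equation of Euler--Poisson--Darboux type, whose initial line is the wall. So two solutions with the same pressure are either equal or opposite near the wall. Most of the work goes into excluding the second possibility.

We take from \cite{IKKZ} the observation that two flows with the same pressure have wall vorticities which differ by a function of time, and the strategy of reducing the problem to unique continuation. Taylor expansions of a flow in terms of the wall shear stress and the wall pressure were studied in \cite{BP}. Rigidity of analytic solutions of a mixed type Monge--Amp\`ere equation has a classical counterpart in the theory of tight surfaces, see \cite{Nir}. Other borrowed tools are credited where they are used.

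The paper is organized as follows. Section \ref{s1} collects the facts on analyticity and unique continuation. Section \ref{s2} treats the Monge--Amp\`ere equation near a convex wall. The main results are stated and proved in Section \ref{s3}. Section \ref{s4} discusses their sharpness and the problems that remain open.

\section[Preliminaries I. Analyticity and unique continuation]{Preliminaries I. 2D Navier--Stokes equations:\\ analyticity and unique continuation}\label{s1}

Throughout the paper, $\Omega\subset\R^2$ is a bounded connected domain with $C^\infty$ boundary, $\nu>0$, and $g\in C^\infty(\bar\Omega)$ does not depend on $t$. We write $\mathtt x=(x,y)$, $\nabla^\perp=(-\partial_y,\partial_x)$ and $\curl\nabla^\perp=\Delta$. The phase space $H$ is the closure in $L^2$ of the compactly supported solenoidal fields, and $\|\cdot\|$ is its norm. We denote by $S(t)$ the solution semigroup of \eqref{NS}, by $\Cal A$ its global attractor, by $\Cal K$ the set of complete trajectories on $\Cal A$, and by $\Cal R$ the set of equilibria.

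By a \emph{solution} we mean a pair $(u,p)$ which is smooth in $\Cal J\times\bar\Omega$, where $\Cal J=(0,\infty)$ or $\Cal J=\R$. Every weak solution is of this kind for $t>0$. Pressures are normalized to have zero mean.

Given two solutions $u_1,u_2$, possibly equal, we put $w=\frac12(u_1+u_2)$ and consider the linear problem
\begin{equation}\label{L}
\Dt v+(w,\nabla)v+(v,\nabla)w+\nabla q=\nu\Delta v,\quad\divv v=0,\quad v\big|_{\partial\Omega}=0.
\end{equation}
One of its solutions is the \emph{half-difference} $v=\frac12(u_1-u_2)$, $q=\frac12(p_1-p_2)$. For any solution of \eqref{L}, the function $\zeta=\curl v$ satisfies
\begin{equation}\label{vort}
\Dt\zeta+(w,\nabla)\zeta+(v,\nabla)\curl w=\nu\Delta\zeta,\qquad\Delta v=\nabla^\perp\zeta.
\end{equation}
We write $v=\nabla^\perp\psi$ and $w=\nabla^\perp\Phi$, where $\psi$ and $\Phi$ vanish on the component of $\partial\Omega$ under consideration. Since $\nabla\psi=0$ on the wall,
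\begin{equation}\label{hess}
D^2\psi=\zeta\,n\otimes n\quad\text{on }\partial\Omega,
\end{equation}
where $n$ is the inner unit normal. The following facts are standard.

\begin{proposition}\label{Prop.std}
1. The solutions of \eqref{NS} and \eqref{L}, together with their pressures, are real analytic functions of $t\in\Cal J$ with values in $H^k(\Omega)$ for every $k$.

2. If $u_1(0),u_2(0),v(0)$ range over a bounded subset of $H$, then $u_i,p_i,v,q$ are bounded in $C^k([\delta,T]\times\bar\Omega)$ for all $k$ and all $0<\delta<T$.

3. The fractal dimension $\dim_f\Cal A$ is finite, and $\Cal K$ is bounded in $C^k(\R\times\bar\Omega)$ for every $k$. Every sufficiently large closed ball $\Cal B\subset H$ centered at zero is absorbing and satisfies $S(t)\Cal B\subset\Cal B$.
\end{proposition}

For items 2 and 3, see \cite{T83,T97}. For item 1, one applies \cite[\S3.4]{Hen} to the autonomous system for $(u_1,u_2,v)$, and then raises $k$ step by step using the regularity of the stationary Stokes problem. We will need the following consequence.

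\begin{remark}\label{Rem.count}
Suppose that, for uncountably many $t$, the field $w(t)$ vanishes in some neighbourhood of a given compact set. Then the same $1/j$-neighbourhood serves uncountably many $t$. By analyticity, it serves all $t\in\Cal J$.
\end{remark}

A function is called \emph{flat} on an arc if all its spatial derivatives, including the function itself, vanish there. The proof of the next lemma uses complex time to make the system elliptic. This device is due to Masuda \cite{Mas}.

\begin{lemma}\label{Lem.ucp}
Let $(v,q)$ solve \eqref{L} and let $\Gamma$ be an open arc of $\partial\Omega$.

1. If $\zeta=\partial_n\zeta=0$ on $\Gamma$ for all $t$ in an interval, then $v\equiv0$.

2. If $v(t_0)$ is flat on $\Gamma$ for one $t_0\in\Cal J$, then $v\equiv0$.

3. If $g$ is real analytic in $\Omega$, then $u_i,p_i,v,q$ are real analytic in $\mathtt x\in\Omega$.
\end{lemma}

\begin{proof}
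Extend all functions holomorphically to complex times $t+i\sigma$ in a small disk $D$ centered at a point of $\Cal J$. On such functions the elliptic operator $\Cal E=\nu\Delta+\partial_t^2+\partial_\sigma^2$ acts as $\nu\Delta$. By \eqref{vort}, the vector $Y=(v,\zeta)$ satisfies
\begin{equation}\label{ineq}
|\Cal EY|\le C(|Y|+|\nabla_{t,\mathtt x}Y|)\quad\text{in }D\times\Omega.
\end{equation}

1. By \eqref{hess} and analyticity in time, $Y$ and its gradient vanish on $D\times\Gamma$. Hence the extension of $Y$ by zero across $\Gamma$ belongs to $H^2_{loc}$, satisfies \eqref{ineq}, and vanishes on an open set. Aronszajn's unique continuation theorem \cite{Aro} gives $Y=0$ in $D\times\Omega$. So $v\equiv0$.

2. Suppose that $\Dt^j\psi(t_0)$ is flat on $\Gamma$ for all $j\le k$. Differentiating \eqref{vort} $k$ times in $t$, we see that $\Delta\Dt^{k+1}\psi(t_0)$ is flat. The function $\Dt^{k+1}\psi(t_0)$ has zero Cauchy data on $\Gamma$, so all its normal derivatives vanish there one after another. By induction, all time derivatives of $\zeta$ and $\partial_n\zeta$ vanish on $\Gamma$ at $t_0$. By analyticity, item 1 applies.

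3. In the same way, $u_1,u_2,v$ and their vorticities solve a semilinear system in $D\times\Omega$ with principal part $\Cal E$ and analytic lower order terms. Smooth solutions of such a system are analytic \cite[\S6.7]{Mor}. The pressure gradients are then analytic by \eqref{NS} and \eqref{L}.
\end{proof}

\section[Preliminaries II. The Monge--Amp\`ere equation]{Preliminaries II. The Monge--Amp\`ere equation\\ near a convex wall}\label{s2}

For two scalar functions we put
$$
[f,h]=f_{xx}h_{yy}-2f_{xy}h_{xy}+f_{yy}h_{xx},\qquad\{f,h\}=f_xh_y-f_yh_x.
$$
Let $u=\nabla^\perp\Psi$. Taking the divergence of \eqref{NS} and \eqref{L}, we obtain
\begin{equation}\label{MA}
\Delta p=\divv g+2\det D^2\Psi,\qquad\Delta q=2[\psi,\Phi].
\end{equation}

Let $\gamma(s)$ be the arclength parametrization of the wall with $\Omega$ on its left. Then $\tau=\gamma'$ satisfies $\tau'=\kappa n$. We use the coordinates $\mathtt x=\gamma(s)+rn(s)$ and put $\ell=1-\kappa r$. The symbol $O(r^k)$ always stands for $r^k$ times a smooth function. In the frame $(\tau,n)$, the Hessian of $f$ has the entries
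\begin{equation}\label{frame}
H_{nn}f=f_{rr},\quad H_{\tau n}f=(f_s/\ell)_r,\quad H_{\tau\tau}f=\ell^{-1}\big((f_s/\ell)_s-\kappa f_r\big).
\end{equation}
Moreover, $\{f,h\}=\ell^{-1}(f_sh_r-f_rh_s)$. Since $\Psi=\frac12\omega(s,0)r^2+O(r^3)$, we get $\det D^2\Psi=-\kappa\omega^2r+O(r^2)$, which is \eqref{wall}.

The next lemma is the main tool of the paper.

\begin{lemma}\label{Lem.key}
Let $\psi$ and $\Phi$ be smooth up to the wall near a point $\gamma(s_0)$ with $\kappa(s_0)>0$. Assume that $\psi=r^ma(s,r)$, where $m\ge2$, $a$ is smooth and $a(s_0,0)\ne0$. If $[\psi,\Phi]=0$ and $\Phi(s,0)=0$, then $\Phi=0$ in a neighbourhood of $\gamma(s_0)$ in $\bar\Omega$.
\end{lemma}

\begin{proof}
By \eqref{frame},
\begin{gather*}
H_{nn}\psi=r^{m-2}\big(m(m-1)a+O(r)\big),\qquad H_{\tau n}\psi=O(r^{m-1}),\\
H_{\tau\tau}\psi=-r^{m-1}\big(m\kappa a+O(r)\big).
\end{gather*}
The equation reads
$$
H_{\tau\tau}\psi\,H_{nn}\Phi-2H_{\tau n}\psi\,H_{\tau n}\Phi+H_{nn}\psi\,H_{\tau\tau}\Phi=0.
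$$
Dividing it by $r^{-1}H_{\tau\tau}\psi$, we obtain
$$
r\Phi_{rr}+b\,\Phi_r-c\,\Phi_{ss}+e\,\Phi_{sr}+f\,\Phi_s=0
$$
with smooth coefficients
$$
b=m-1+O(r),\qquad c=\frac{m-1}\kappa+O(r),\qquad e,f=O(r).
$$
The substitution $r=z^2/4$, $z\ge0$, turns this into
\begin{equation}\label{EPD}
\Phi_{zz}+\frac{2b-1}z\,\Phi_z-c\,\Phi_{ss}+\tilde e\,\Phi_{sz}+f\,\Phi_s=0,
\end{equation}
where $\tilde e=2e/z$ is smooth in $(s,z)$. Near $(s_0,0)$ we have $2b-1>0$, and $c$ is bounded below by a positive constant. Put
$$
E=\Phi_z^2+c\,\Phi_s^2,\qquad G=\tilde e\,\Phi_z^2-2c\,\Phi_s\Phi_z.
$$
We multiply \eqref{EPD} by $2\Phi_z$ and drop the singular term, which is non-negative. This gives
$$
\partial_zE+\partial_sG\le CE,\qquad|G|\le ME,
$$
with some constants $C,M>0$. Hence, for small $\delta>0$, the function
$$
I(z)=\int_{|s-s_0|\le\delta-Mz}E(s,z)\,ds
$$
satisfies $I'\le CI$ for $0<z<\delta/M$. At $z=0$ we have $\Phi_s=0$ and $\Phi_z=\frac z2\Phi_r=0$, so $I(0)=0$. Thus $E=0$ in the triangle $|s-s_0|\le\delta-Mz$, and $\Phi=0$ there.
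\end{proof}

\begin{corollary}\label{Cor.wall}
Let $(v,q)$ solve \eqref{L}, let $v\not\equiv0$, and let $\Gamma$ be a convex open arc.

1. If $\Delta q(t_0)=0$ near $\Gamma$, then $w(t_0)=0$ near an open dense subset of $\Gamma$.

2. Assume that $\nabla q=0$ near $\Gamma$ for all $t$ in an interval. Then, for all $t\in\Cal J$,
$$
\nabla\zeta=0,\qquad\zeta=R(t)\quad\text{on }\Gamma,
$$
where $R\not\equiv0$ is analytic. Moreover, every point of $\Gamma$ has a neighbourhood in $\bar\Omega$ in which $w(t)=0$ for all $t\in\Cal J$.
\end{corollary}

\begin{proof}
1. Take any subarc of $\Gamma$. By Lemma \ref{Lem.ucp}, $\psi(t_0)$ is not flat on it. Let $m\ge2$ be the least integer such that $\partial_r^m\psi(t_0)$ does not vanish identically on the subarc. By \eqref{MA}, Lemma \ref{Lem.key} applies at any point where this derivative is non-zero.

2. On the wall, \eqref{L} reduces to $\nu\nabla^\perp\zeta=\nabla q$. So $\nabla\zeta=0$ and $\zeta=R(t)$ on $\Gamma$, first on the given time interval and then on $\Cal J$. By Lemma \ref{Lem.ucp}, $R\not\equiv0$. By \eqref{hess}, $\psi=\frac12R(t)r^2+O(r^3)$. Hence Lemma \ref{Lem.key} with $m=2$ applies at every point of $\Gamma$ for uncountably many $t$. It remains to use Remark \ref{Rem.count}.
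\end{proof}

\section{Main results}\label{s3}

We begin with the restoration of the flow from the pressure at one instant.

\begin{theorem}\label{Th.snap}
Let $u_1\not\equiv u_2$ be two solutions of \eqref{NS}, let $t_0\in\Cal J$, and let $\Gamma$ be a convex open arc.

1. If $\Delta p_1(t_0)=\Delta p_2(t_0)$ near $\Gamma$, then $u_1(t_0)=-u_2(t_0)$ near an open dense subset of $\Gamma$.

2. If $\nabla p_1(t_0)=\nabla p_2(t_0)$ near $\Gamma$, then $\nabla p_1(t_0)=g$ on $\Gamma$.

3. If $g$ is real analytic in $\Omega$ and $\Delta p_1(t_0)=\Delta p_2(t_0)$ on a non-empty open subset of $\Omega$, then $u_1(t_0)=-u_2(t_0)$ in $\Omega$.
\end{theorem}

\begin{proof}
Item 1 is the first part of Corollary \ref{Cor.wall} for the half-difference.

On the wall, $\nabla p_i-g=\nu\Delta u_i$. Under the assumption of item 2, the fields $\Delta u_1(t_0)$ and $\Delta u_2(t_0)$ are therefore equal on $\Gamma$. By item 1 and continuity, they are also opposite there. So they vanish, which proves item 2.

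In item 3, analyticity gives $\Delta p_1(t_0)=\Delta p_2(t_0)$ in the whole of $\Omega$. By item 1, the analytic field $w(t_0)$ vanishes on an open set, and hence everywhere.
\end{proof}

We now turn to trajectories on the attractor. Let $\Gamma_0$ be the outer component of $\partial\Omega$, and let $\Gamma_+=\{\kappa>0\}\cap\Gamma_0$. This set is not empty because $\int_{\Gamma_0}\kappa\,ds=2\pi$. The following theorem is the central result of the paper.

\begin{theorem}\label{Th.main}
Let $g\in C^\infty(\bar\Omega)$. Two trajectories $u_1,u_2\in\Cal K$ whose pressures coincide on some time interval are equal, unless all of the following statements hold.

1. The force $g$ is not real analytic in $\Omega$.

2. The curve $\Gamma_0$ is not a circle, and $\Gamma_+$ is real analytic.

3. There is a constant $c\ge0$ such that, along $\Gamma_+$,
\begin{equation}\label{exc}
\curl g=-c\,\kappa'(s)\,r^6+O(r^7).
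\end{equation}

4. If $c>0$, then $u_1$ is periodic in time and $u_2$ is its shift by half of the period. If $c=0$, then $u_1$ and $u_2$ are equilibria and $\Omega$ is not simply connected.
\end{theorem}

\begin{proof}
Let $u_1\not\equiv u_2$ have the same pressure on a time interval, and let $(v,q)$ be their half-difference. By analyticity in time, $q\equiv0$.

\emph{Step 1. The flow near the wall.} As in Corollary \ref{Cor.wall}, $\nabla\zeta=0$ on the wall, so $\zeta=R(t)$ on the whole of $\Gamma_0$. The function $R$ is analytic and bounded on $\R$, and $R\not\equiv0$. By the same corollary, $w(t)=0$ for all $t$ in a neighbourhood $U$ of $\Gamma_+$ in $\bar\Omega$. We may assume that every component of $U$ meets $\Gamma_+$.

In $U$ we have $u_1=v=-u_2$, and \eqref{L} becomes $\Dt v=\nu\Delta v$. Thus $\Dt\psi-\nu\Delta\psi$ has zero gradient, and its value can be read off on the wall:
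\begin{equation}\label{heat}
\Dt\psi=\nu\big(\Delta\psi-R(t)\big)\quad\text{in }U.
\end{equation}
The vorticity equation for $u_1$ now gives
\begin{equation}\label{force}
\curl g=\{\psi,\Delta\psi\}=\nu^{-1}\{\psi,\Dt\psi\}\quad\text{in }U.
\end{equation}

\emph{Step 2. The force is not analytic.} Otherwise $w\equiv0$ in $\Omega$ by Lemma \ref{Lem.ucp}. Then $v$ solves the heat equation with Dirichlet conditions, so
$$
\|v(t)\|\le e^{-\alpha(t-t')}\|v(t')\|,\qquad t'<t,
$$
for some $\alpha>0$. Letting $t'\to-\infty$, we get $v\equiv0$, a contradiction.

\emph{Step 3. The outer wall is not a circle.} Suppose that it is, say $\Gamma_0=\{|\mathtt x|=1\}$, and let $(\rho,\theta)$ be polar coordinates. Let $\rho_0\ge0$ be the least number such that the annulus $\Cal N=\{\rho_0<\rho<1\}$ lies in $\Omega$ and $w=0$ in $\Cal N$ for all $t$. By Step 1, $\rho_0<1$ and \eqref{heat} holds in $\Cal N$.

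The function $\partial_\theta\psi$ solves the heat equation in $\Cal N$ and has zero Cauchy data on $\Gamma_0$. By Holmgren's theorem and the spatial analyticity of solutions of the heat equation, it vanishes in $\Cal N$. So $v=V(t,\rho)e_\theta$ there, with $V=\psi_\rho$, and
$$
\frac12\frac d{dt}\int_{\Cal N}|v|^2\,d\mathtt x+\nu\int_{\Cal N}|\nabla v|^2\,d\mathtt x=-2\pi\nu\rho_0\,(VV_\rho)(t,\rho_0).
$$
If the right-hand side were identically zero, the Poincar\'e inequality and the argument of Step 2 would give $v=0$ in $\Cal N$, and so $R\equiv0$. Hence $\rho_0>0$, and $VV_\rho\ne0$ at $\rho_0$ for all $t$ in an interval.

For these $t$, the field $v$ has no zeros on the circle $\rho=\rho_0$, so this circle does not meet $\partial\Omega$. On it, the Hessian of $\psi$ is diagonal in the polar frame, with non-zero entries $V_\rho$ and $V/\rho_0$. Therefore the linear equation $[\psi,\Phi]=0$ for $\Phi$ is either elliptic near the circle or strictly hyperbolic with respect to it. In both cases the Cauchy problem has the uniqueness property. Since $\Phi=0$ in $\Cal N$, we get $\Phi(t)=0$ near the circle. By Remark \ref{Rem.count}, this contradicts the choice of $\rho_0$.

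\emph{Step 4. An equation for the wall vorticity.} By \eqref{frame},
$$
\Delta=\partial_r^2-\kappa\ell^{-1}\partial_r+(\ell^{-1}\partial_s)^2.
$$
Solving for the coefficients of the powers of $r$, we find smooth functions $\phi_0(s,r)$ and $\phi_1(s,r)$ with zero Cauchy data such that $\Delta\phi_0=1+O(r^4)$ and $\Delta\phi_1=\phi_0+O(r^4)$. They begin as follows:
$$
\phi_0=\frac{r^2}2+\frac{\kappa r^3}6+O(r^4),\qquad\phi_1=\frac{r^4}{24}+\frac{\kappa r^5}{60}+O(r^6).
$$
A function with zero Cauchy data whose Laplacian is $O(r^k)$ is itself $O(r^{k+2})$. Hence \eqref{heat} gives first $\psi=R\phi_0+O(r^4)$, and then
$$
\psi=R\,\phi_0+\nu^{-1}R'\phi_1+O(r^6).
$$
Since $\partial_s\phi_0=O(r^3)$ and $\partial_r\phi_0=O(r)$, the remainder contributes only $O(r^7)$ to $\{\psi,\Dt\psi\}$. Moreover,
$$
\{\phi_0,\phi_1\}=\Big(\frac1{36}-\frac1{60}\Big)\kappa'r^6+O(r^7)=\frac{\kappa'r^6}{90}+O(r^7).
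$$
Inserting this in \eqref{force}, we arrive at
\begin{equation}\label{six}
\curl g=\frac{RR''-(R')^2}{90\nu^2}\,\kappa'(s)\,r^6+O(r^7)\quad\text{along }\Gamma_+.
\end{equation}

There is a point of $\Gamma_+$ where $\kappa'\ne0$. Indeed, otherwise $\kappa$ is a positive constant on a component of $\Gamma_+$. This component is then open and closed in $\Gamma_0$, so $\Gamma_0$ is a circle, contrary to Step 3.

The force does not depend on time, so \eqref{six} shows that $RR''-(R')^2$ is constant. Differentiating, we get $(R''/R)'=0$ wherever $R\ne0$. By analyticity, $R''$ is a constant multiple of $R$ on the whole line. Since $R$ is bounded, after a shift of time we have
$$
R(t)=R_0\cos\lambda t,\qquad R_0\ne0,\quad\lambda\ge0.
$$
Thus \eqref{exc} holds with $c=R_0^2\lambda^2/(90\nu^2)$.

\emph{Step 5. The two alternatives.} On $\Gamma_+$ we have
$$
\curl u_1=R,\qquad\curl u_2=-R,\qquad\partial_n\curl u_i=0.
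$$
By the first item of Lemma \ref{Lem.ucp}, two solutions with the same data of this kind coincide. If $\lambda>0$, it follows that $u_1(t+\pi/\lambda)=u_2(t)$ and $u_2(t+\pi/\lambda)=u_1(t)$. If $\lambda=0$, each $u_i$ coincides with all its time shifts and is therefore an equilibrium.

Assume now that $\Omega$ is simply connected, so that $\partial\Omega=\Gamma_0$. We compute the balance of angular momentum by multiplying \eqref{L} by $\mathtt x^\perp=(-y,x)$ and integrating. The terms containing $w$ are the divergence of the symmetric tensor $v\otimes w+w\otimes v$, which vanishes on the wall, so they contribute nothing. Further,
$$
\int_\Omega\mathtt x^\perp\cdot v\,d\mathtt x=-2\int_\Omega\psi\,d\mathtt x,\qquad
\int_\Omega\mathtt x^\perp\cdot\Delta v\,d\mathtt x=\int_\Omega\mathtt x\cdot\nabla\zeta\,d\mathtt x=2|\Omega|R.
$$
In the last equality we used $\zeta|_{\partial\Omega}=R$ and $\int_\Omega\zeta\,d\mathtt x=0$. Hence
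$$
\frac d{dt}\int_\Omega\psi\,d\mathtt x=-\nu|\Omega|R(t).
$$
This is impossible if $\lambda=0$. Statement 4 is proved.

\emph{Step 6. The convex part of the wall is analytic.} Put
$$
\phi=\frac\lambda{\pi R_0}\int_0^{2\pi/\lambda}\psi\,e^{-i\lambda t}\,dt\quad\text{if }\lambda>0,\qquad\phi=\frac\psi{R_0}\quad\text{if }\lambda=0.
$$
By \eqref{heat} and Step 5, with $\mu=\lambda/\nu$,
$$
\Delta\phi=1+i\mu\phi\ \text{ in }U,\qquad\phi=0,\ \ \nabla\phi=0\ \text{ on }\Gamma_+.
$$
We use the hodograph method of \cite{KN}. Fix a point of $\Gamma_+$ and choose Cartesian coordinates in which $n=(n_1,n_2)$ equals $(0,1)$ at this point. The functions $A=\partial_y\operatorname{Re}\phi$ and $B=\partial_y\operatorname{Im}\phi$ satisfy
$$
\Delta A=-\mu B,\qquad\Delta B=\mu A.
$$
On the wall, $D^2\phi=n\otimes n$. So $A=B=0$ and $\nabla A=n_2n$ there, and consequently $|\nabla A|^2=A_y$.

Take $x$ and $\eta=A$ as local coordinates, and write $y=Y(x,\eta)$, $B=Z(x,\eta)$. In these coordinates $\Delta=\Cal L+(\Delta A)\partial_\eta$, where
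$$
\Cal L=\partial_x^2-\frac{2Y_x}{Y_\eta}\partial_x\partial_\eta+\frac{1+Y_x^2}{Y_\eta^2}\partial_\eta^2.
$$
Applying this identity to $y$ and to $B$, we obtain
\begin{gather*}
\Cal LY=\mu ZY_\eta,\qquad\Cal LZ=\mu\eta+\mu ZZ_\eta\quad\text{for }\eta>0,\\
Y_\eta=1+Y_x^2,\qquad Z=0\quad\text{for }\eta=0.
\end{gather*}
At the chosen point $Y_x=0$ and $Y_\eta=1$. So the principal part of the linearized problem there is the Laplacian, with the Neumann condition for $Y$ and the Dirichlet condition for $Z$. A smooth solution of an analytic elliptic system with analytic complementing boundary conditions is analytic up to the flat boundary \cite[\S6.8]{Mor}. Hence the wall $y=Y(x,0)$ is analytic near the chosen point, and the theorem is proved.
\end{proof}

Each of the conditions (a)--(d) of the introduction is incompatible with statements 1--4. For (d), note that \eqref{exc} forces $c=0$, because $\kappa'\not\equiv0$ on $\Gamma_+$. So in all four cases the pressure separates the trajectories on the attractor.

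We now pass from the whole pressure field to finitely many functionals. Let $P:\Cal A\to H^1(\Omega)$ be the map which assigns to a state its pressure. As in \cite{KKZ}, $\dim_{emb}\Cal R$ is the least $k\ge1$ for which there is a continuous injection $\Cal R\to\R^k$.

\begin{corollary}\label{Cor.func}
Assume that different trajectories in $\Cal K$ have different pressures, which holds in each of the cases {\rm(a)--(d)}. Let $d>\dim_f\Cal A$ be an integer.

1. There is a separating system of $2d$ continuous linear functionals of $p$.

2. If $\Cal R$ is finite, then almost every polynomial of degree at most $4d$ in these functionals is, by itself, separating.

3. In general, the least number of continuous functionals of $p$ which form a separating system is $\dim_{emb}\Cal R$ or $\dim_{emb}\Cal R+1$.
\end{corollary}

\begin{proof}
Put $N=2d$. We have $\dim_fP(\Cal A)\le\dim_f\Cal A$, see \cite{IKKZ}. By the Ma\~n\'e theorem \cite{Rob}, there is a continuous linear map $L:H^1(\Omega)\to\R^N$ which is injective on $P(\Cal A)$. This proves item 1.

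For $u_i\in\Cal K$ put $y_i(t)=Lp_i(t)$. These curves are analytic, and different trajectories give different curves. Comparing $u_i$ with its time shifts, we see that $y_i$ is constant only if $u_i$ is an equilibrium.

Let $u_1\ne u_2$, with $u_1$ not an equilibrium. By analyticity, there is an interval $I\subset(1,2)$ such that $y_1(I)\cap y_2(I)=\emptyset$, and there are rational $t_1,\dots,t_N\in I$ such that the points $y_1(t_j)$ are distinct. Let $\Cal P$ be the space of polynomials on $\R^N$ of degree at most $2N$. By interpolation, the linear map
$$
T:\Cal P\to\R^N,\qquad TF=\big(F(y_1(t_j))-F(y_2(t_j))\big)_{j=1}^N,
$$
is onto.

We now use the covering argument of \cite{SYC}. Fix the rational times and an integer $k$. Let $X$ be the set of pairs $(u_1(0),u_2(0))\in\Cal A\times\Cal A$ for which $TT^*\ge k^{-2}$. By Proposition \ref{Prop.std}, $T$ is a Lipschitz function of the pair. For some $\beta<N$ and all small $\eb$, the set $X$ is covered by at most $C\eb^{-\beta}$ balls of radius $\eb$ centered in $X$.

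Suppose that $|F|\le k$ and $TF=0$ for some pair in one of these balls. Then $|TF|\le C\eb$ at the center of the ball, and the set of such $F$ has measure at most $C\eb^N$. Summing over the balls and letting $\eb\to0$, we get a null set. There are only countably many choices of $k$ and of the times. Hence almost every $F\in\Cal P$ separates all pairs of trajectories which are not both equilibria.

The map $LP$ is injective on the compact set $\Cal R$. If $\Cal R$ is finite, almost every $F$ also separates its points, which proves item 2. In general, $P(\Cal R)$ is homeomorphic to $\Cal R$. We embed it in $\R^{\dim_{emb}\Cal R}$, extend the embedding by the Tietze theorem, and add the functional $F\circ L$. This gives the upper bound in item 3. The lower bound holds because a separating system is injective on $\Cal R$.
\end{proof}

Our last result is quantitative. It is not restricted to the attractor, and it uses only point measurements in a small set $\Cal O$. We assume one of the following conditions:
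\begin{itemize}
\item[(H1)] $g$ is real analytic in $\Omega$, $\curl g\not\equiv0$, and $\Cal O$ is any non-empty open subset of $\Omega$;
\item[(H2)] $\Cal O$ is the intersection of $\Omega$ with any disk centered at a point $\mathtt x_0\in\partial\Omega$ where $\kappa>0$ and $\curl g\ne0$.
\end{itemize}
Fix a sequence $\mathtt x_j$, $j\ge1$, dense in $\Cal O$, and a sequence $t_i$ dense in $[\frac12,1]$. For $a\in H$, let $p$ be the pressure of $S(t)a$, and put
$$
\Cal M_K(a)=\big(p(t_i,\mathtt x_j)-p(t_i,\mathtt x_1)\big)_{i,j\le K}.
$$
Let $\Cal B$ be an absorbing ball from Proposition \ref{Prop.std}.

\begin{theorem}\label{Th.da}
Assume {\rm(H1)} or {\rm(H2)}. Then there is an integer $K$ such that, for all $a,b\in\Cal B$,
\begin{equation}\label{obs}
\|S(1)a-S(1)b\|\le\tfrac18\|a-b\|+K\,|\Cal M_K(a)-\Cal M_K(b)|.
\end{equation}

Moreover, let $u$ be a solution with $u(0)\in\Cal B$, and let the data $m_n$ satisfy $|m_n-\Cal M_K(u(n))|\le\eb$ for $n\ge0$. Starting from any $\hat u_0\in\Cal B$, put $\hat u_{n+1}=S(1)a_n$, where $a_n$ minimizes
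$$
J_n(a)=\|a-\hat u_n\|+4K\,|\Cal M_K(a)-m_n|
$$
over $\Cal B$. Then
$$
\|\hat u_n-u(n)\|\le2^{-n}\|\hat u_0-u(0)\|+5K\eb.
$$
\end{theorem}

\begin{proof}
Suppose that, for every $K$, estimate \eqref{obs} fails for some $a^K,b^K\in\Cal B$. The functions
$$
v^K(t)=\frac{S(t)a^K-S(t)b^K}{\|a^K-b^K\|}
$$
solve problems of the form \eqref{L} with $\|v^K(0)\|=1$. By Proposition \ref{Prop.std}, a subsequence of all the functions involved converges in $C^\infty_{loc}((0,\infty)\times\bar\Omega)$. In the limit we get two solutions $u_1,u_2$, possibly equal, and a solution $(v,q)$ of \eqref{L} with $\|v(1)\|\ge\frac18$.

The failure of \eqref{obs} also gives
$$
|q^K(t_i,\mathtt x_j)-q^K(t_i,\mathtt x_1)|\le\|v^K(1)\|/K,\qquad i,j\le K.
$$
So $\nabla q=0$ in $[\frac12,1]\times\Cal O$.

Wherever $w=0$ for all $t$, we have $u_2=-u_1$, and the sum of the two vorticity equations reads
\begin{equation}\label{sum}
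\curl g=(u_1,\nabla)\curl u_1=\curl\divv(u_1\otimes u_1).
\end{equation}
Under (H2), Corollary \ref{Cor.wall} shows that \eqref{sum} holds near $\mathtt x_0$. The no-slip condition then gives $\curl g(\mathtt x_0)=0$, a contradiction.

Under (H1), Lemma \ref{Lem.ucp} gives $\nabla q=0$ in $\Omega$. Corollary \ref{Cor.wall} and analyticity then give $w\equiv0$. The difference of the two momentum equations shows that $u_1$ solves the homogeneous Stokes system, so $\|u_1(t)\|\to0$ as $t\to\infty$. Passing to the limit in \eqref{sum} in the sense of distributions, we get $\curl g=0$, again a contradiction. Estimate \eqref{obs} is proved.

The minimizer $a_n$ exists, because $\Cal B$ is weakly compact and, by smoothing, $\Cal M_K$ is weakly continuous on it. Put $e_n=\|\hat u_n-u(n)\|$. From $J_n(a_n)\le J_n(u(n))\le e_n+4K\eb$ we obtain
$$
\|a_n-u(n)\|\le2e_n+4K\eb,\qquad|\Cal M_K(a_n)-\Cal M_K(u(n))|\le\frac{e_n}{4K}+2\eb.
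$$
By \eqref{obs}, $e_{n+1}\le\frac12e_n+\frac52K\eb$. Iterating this inequality finishes the proof.
\end{proof}

The scheme in Theorem \ref{Th.da} is a variant of variational data assimilation \cite{LDT}. The number $K$ comes from a compactness argument, and we have no explicit bound for it.

\section{Concluding remarks and open problems}\label{s4}

\begin{remark}
Theorem \ref{Th.snap} yields an evolution law for the pressure alone. Call a state $u\in\Cal A$ \emph{hydrostatic} if $\nabla P(u)=g$ on $\Gamma_+$. This property can be read off from the pressure. Any other state is the only preimage of its pressure in $\Cal A$. So
$$
p(t)=P\,S(t)\,P^{-1}p(0),\qquad t\ge0,
$$
whenever the initial state is not hydrostatic. By analyticity, a trajectory is hydrostatic either at all times or only at isolated times.
\end{remark}

\begin{remark}
The sign ambiguity does occur away from the attractor. Let $g=0$. By Corollary \ref{Cor.wall} and analyticity, two different solutions with the same pressure are opposite and solve the heat equation. Expanding them in eigenfunctions, we find a field $e\ne0$ with
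$$
-\Delta e=\mu e,\qquad\divv e=0,\qquad e\big|_{\partial\Omega}=0.
$$
Conversely, for such a field the functions $\pm\exp(-\nu\mu t)\,e$ solve \eqref{NS} with the same pressure. Fields of this kind exist in the disk. In a general domain, their existence is Schiffer's overdetermined eigenvalue problem, whose relation to the Stokes system is known, see \cite{OZ}. In particular, the condition $\curl g\not\equiv0$ in (H1) cannot be removed.
\end{remark}

\begin{remark}
We do not know whether the situation described by statements 1--4 of Theorem \ref{Th.main} ever occurs, and we expect that it does not. It cannot be excluded by an argument local to the wall. Near an analytic arc, the Cauchy--Kovalevskaya theorem provides the function $\phi$ of Step 6, and \eqref{force} then defines a time-independent $\curl g$. One would have to continue the identity $w=0$ into the interior, across characteristics of the equation $[\psi,\Phi]=0$. Closed characteristics are also a known obstacle in the rigidity theory of surfaces \cite{Nir}.

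Our proofs use the smoothness of $g$, so forces which are only square integrable, as allowed in \cite{IKKZ}, are not covered. The proofs also depend on the wall, and they give no information in the periodic case.
\end{remark}

\end{document}
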